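\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ir}[1]{\mathbf{#1}}

\begin{document}

\title{Skein actions of reflection groups on noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rhoades used skein relations to let the symmetric group act on the span of the noncrossing partitions, and asked for an analog for other reflection groups. We classify the finite real reflection groups $W$ whose flats can be resolved into noncrossing flats equivariantly, locally, and without changing rank. Such a resolution exists if and only if every irreducible factor of $W$ has type $A_n$, $B_n$, $D_4$, $H_3$, or $I_2(m)$, and it can then be defined over $\ZZ$. In type $B$ we give explicit skein relations, find the isomorphism type of the module, and apply it to cyclic sieving.
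\end{abstract}

\maketitle

\section{Introduction}

This paper decides which reflection groups have a skein action on their noncrossing partitions. Rhoades \cite{Rh} made the span of the noncrossing partitions of $[n]=\{1,\dots,n\}$ into an $\symm_n$-module. He also found an equivariant projection onto it from a sign-twisted permutation module on all set partitions. His skein relations preserve the number of blocks, and they alter only the blocks which cross.

Let $W$ be a finite real reflection group with Coxeter element $c$. Set partitions are replaced by the flats $X$ of the reflection arrangement, and noncrossing partitions by the set $NC(W)$ of noncrossing flats. We write $W_X$ for the pointwise stabilizer of $X$, and $X\le Y$ if $W_X\subseteq W_Y$. The rank of a flat is its codimension. Rhoades \cite[Problem 9.2]{Rh} asked for an equivariant projection from the span of all flats onto the span of $NC(W)$. One must say which actions are allowed, since the trivial ones would otherwise do. We ask for the features of type $A$ just described.

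\begin{defn}\label{def}
A {\em skein module} for $W$ is a graded $\CC W$-module $U=\bigoplus_k U_k$ with a vector $y_X\in U_{\mathrm{rank}\,X}$ for every flat $X$, such that:
\begin{enumerate}
\item[(S1)] $w.y_X$ is a nonzero multiple of $y_{wX}$ for all $w\in W$;
\item[(S2)] $\{y_X: X\in NC(W)\}$ is a basis of $U$;
\item[(S3)] if $X\le Y$ and $Y\in NC(W)$, then $y_X$ lies in the span of $\{y_Z : Z\in NC(W),\ Z\le Y\}$.
\end{enumerate}
It is {\em integral} if the scalars in {\rm (S1)} are $\pm1$ and every $y_X$ has integer coordinates in the basis {\rm (S2)}.
\end{defn}

By (S1) and (S2), the map $X\mapsto y_X$ is an equivariant projection from a twisted permutation module, with any twist allowed. In particular $c$ rotates the basis, and all local symmetries of noncrossing flats are preserved, up to scalars. Condition (S3) is locality: a crossing inside $Y$ is resolved inside $Y$ (compare \cite[Lemma 5.1]{Rh}).

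\begin{theorem}\label{main}
For a finite real reflection group $W$, the following are equivalent.
\begin{enumerate}
\item $W$ has a skein module.
\item $W$ has an integral skein module.
\item Every irreducible factor of $W$ has type $A_n$, $B_n$, $D_4$, $H_3$, or $I_2(m)$.
\item $W$ has no parabolic subgroup of type $D_5$, $F_4$, or $H_4$.
\end{enumerate}
\end{theorem}

The new infinite family is type $B$. Here are the features of the module we build for it.
\begin{enumerate}
\item Crossings are resolved by three skein relations with coefficients $\pm1$. They treat a block crossing another block, the zero block, or its own negative.
\item The noncrossing partitions with $m$ pairs of nonzero blocks form a basis of $\wedge^m V\otimes\wedge^m\CC^n$, where $V$ is the reflection representation and $\CC^n$ is the unsigned permutation representation.
\item The type $A$ skein action is recovered from a subspace (Remark~\ref{typeA}).
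\item Taking traces proves the type $B$ Narayana cyclic sieving phenomenon.
\end{enumerate}

To our knowledge, all earlier extensions of \cite{Rh} concern symmetric groups. Kim and Rhoades \cite{KR} realized the skein action in an exterior algebra on two sets of fermionic variables, and proposed fermionic coinvariants as a route to other types; see \cite{JL} for the type $B$ coinvariant ring. We borrow the idea of using fermions from \cite{KR}, but our two sets of variables carry {\em different} representations. Patrias, Pechenik, and Striker \cite{PPS} realized the skein basis by polynomials. Their construction was extended to the flamingo shapes $(d^r,1^{n-rd})$ in \cite{FPPS}, and Kim \cite{Kim} found a rotation invariant basis for $r=3$. The first of our three relations is not new: it is Rule 1 of Kenyon and Wilson \cite{KW}, from their work on groves in electrical networks.

The nonexistence half of Theorem~\ref{main} uses the grading and (S3) in an essential way. We do not settle the weaker question in which these are dropped (Problem~\ref{open}).

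The paper is arranged as follows. {\bf Section~\ref{Background}} collects facts on noncrossing flats. {\bf Section~\ref{Skein}} introduces the type $B$ skein relations, and {\bf Section~\ref{Module}} constructs and decomposes the type $B$ module. {\bf Section~\ref{Sporadic}} treats $H_3$ and $D_4$. {\bf Section~\ref{Obstructions}} rules out $D_5$ and $F_4$. {\bf Section~\ref{H4}} rules out $H_4$ and finishes the proof of Theorem~\ref{main}. {\bf Section~\ref{Applications}} concerns cyclic sieving, and {\bf Section~\ref{Closing}} poses some questions.

\section{Background}\label{Background}

The noncrossing flats are the fixed spaces $V^u$ of the elements $u$ below $c$ in absolute order. We use the following standard facts \cite{Ar,Be,BW}.
\begin{itemize}
\item Coxeter elements are conjugate, and every flat is conjugate to a noncrossing one. All flats of rank $0$, rank $1$, or top rank are noncrossing.
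\item If $Y=V^u$ is noncrossing, then $u$ is a Coxeter element of $W_Y$, and the noncrossing flats below $Y$ form $NC(W_Y)$.
\item $NC(W)$ is stable under $c$. Kreweras complementation is a rank reversing bijection of $NC(W)$ which commutes with $c$.
\item The numbers of noncrossing flats, by rank, are
\[
\begin{array}{lll}
B_3: 1,9,9,1 & H_3: 1,15,15,1 & D_4: 1,12,24,12,1\\
D_5: 1,20,70,70,20,1 & F_4: 1,24,55,24,1 & H_4: 1,60,158,60,1.
\end{array}
\]
\end{itemize}
In types $B_3$, $D_4$, and $H_3$ the element $c^2$ has order $3$, $3$, and $5$, and commutes with no reflection. By Kreweras complementation, it permutes the noncrossing lines freely. The orbits of flats in the exceptional groups are tabulated in \cite[Appendix C]{OT}.

Given a skein module $U$ and a flat $Y$, let $U(Y)$ be the span of the $y_X$ with $X\le Y$.

\begin{lemma}\label{restrict}
The space $U(Y)$ is a skein module for $W_Y$ with respect to any Coxeter element of $W_Y$, and it is integral if $U$ is. A tensor product of (integral) skein modules for $W_1$ and $W_2$ is one for $W_1\times W_2$.
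\end{lemma}

\begin{proof}
By (S1), conditions (S2) and (S3) hold for every conjugate of $c$. We may therefore assume that $Y=V^u$ is noncrossing and that $u$ is the given Coxeter element. The first claim is then (S3). The second holds because $NC(W_1\times W_2)=NC(W_1)\times NC(W_2)$.
\end{proof}

Every $y_X$ is nonzero, so the setwise stabilizer of $X$ acts on $y_X$ by a linear character $\chi_X$. The formal direct sum of the lines $\CC y_X$ over an orbit of flats is the module induced from $\chi_X$. We call it the {\em monomial module} of the orbit. After rescaling the $y_X$, it is unitary with the flats as an orthonormal basis. A {\em relation} is a formal combination of flats which vanishes in $U$, or in a specified quotient.

We will often meet a relation that is unique up to a scalar among those supported on some set of flats. If a group $H$ preserves the situation, then $H$ scales this relation. Hence the commutator subgroup of $H$ fixes it, and its coefficients have constant modulus along $H$-orbits. Note also that twisting a skein module by the sign character gives a skein module.

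\section{Signed partitions and skein relations}\label{Skein}

Place $1,\dots,n,-1,\dots,-n$ clockwise around a circle, and let $c$ be the one-step rotation. The flats of $B_n$ are the {\em signed partitions}: set partitions $\pi=-\pi$ of these $2n$ points having at most one {\em zero block} $Z=-Z$. If $\pi$ has $m$ pairs of nonzero blocks, its rank is $n-m$. The noncrossing flats are the signed partitions that are noncrossing on the circle, and $\binom nm^2$ of them have rank $n-m$ \cite{Re,BW}.

Let $E$ be the exterior algebra on $\theta_1,\dots,\theta_n,\xi_1,\dots,\xi_n$. Set $\theta_{-i}=-\theta_i$ and $\xi_{-i}=\xi_i$, and let $w\in B_n$ act by $\theta_i\mapsto\theta_{w(i)}$ and $\xi_i\mapsto\xi_{w(i)}$. For a set of points $A$ with $A\cap -A=\varnothing$, put
\[
[A]:=\Big(\sum_{i\in A}\theta_i\Big)\Big(\sum_{i\in A}\xi_i\Big).
\]
These elements commute, and satisfy $[\varnothing]=0$ and $[-A]=-[A]$. If the nonzero blocks of $\pi$ are $\pm B_1,\dots,\pm B_m$, define
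\[
y_\pi:=[B_1][B_2]\cdots[B_m].
\]
This depends on a choice of sign, which we fix arbitrarily. Clearly $w.y_\pi=\pm y_{w\pi}$.

In the next lemma, juxtaposition denotes union and $\bar A=-A$.

\begin{lemma}\label{relations}
Let $A,B,C,D$ be disjoint, possibly empty sets whose union contains no pair $\pm i$. Then
\begin{align}
[AC][BD]&=[A][BCD]+[B][ACD]+[C][ABD]+[D][ABC]-[AB][CD]-[AD][BC],\tag{$\sigma_1$}\\
[AC]&=[ABC]-[AB]-[BC]+[A]+[B]+[C],\tag{$\sigma_2$}\\
[A\bar B\bar C]&=[A\bar BC]+[AB\bar C]-[ABC].\tag{$\sigma_3$}
\end{align}
\end{lemma}

\begin{proof}
Relation $\sigma_2$ follows by expanding bilinearly. In $\sigma_3$ all four terms have the same $\xi$ factor, and the $\theta$ factors satisfy the stated identity. Finally let $S=ABCD$. Linear forms square to zero, so $[T][S]=[T][S\setminus T]$ for $T\subseteq S$. Multiplying $\sigma_2$ by $[S]$ therefore gives $\sigma_1$.
\end{proof}

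\begin{lemma}\label{swap}
Let $n\ge2$, let $j$ be the clockwise neighbor of $i$, and let $s=(i,j)(-i,-j)$. If $\pi$ is noncrossing, then $y_{s\pi}$ is an integer combination of noncrossing vectors $y_{\pi'}$.
\end{lemma}

\begin{proof}
Two operations keep a partition noncrossing: merging blocks that contain neighboring points, and splitting a block into intervals of its own cyclic order. Let $B_i$ and $B_j$ be the blocks containing $i$ and $j$. If they are equal, then $s\pi=\pi$. Otherwise merge $B_i$ with $B_j$, and $-B_i$ with $-B_j$, and let $M$ be the resulting block containing $i$. We show that $y_{s\pi}$ is a combination of splittings of $\pm M$ into intervals.

{\bf Case 1:} {\it $B_i$ and $B_j$ are nonzero blocks and $B_j\ne-B_i$.}
Write $B_i=A\cup\{i\}$ and $B_j=\{j\}\cup D$. The cyclic order on $M$ is $A,i,j,D$. Apply $\sigma_1$ with $B=\{i\}$ and $C=\{j\}$. The left side records the new blocks of $s\pi$. Each nonzero term on the right splits $M$ into two intervals.

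{\bf Case 2:} {\it One of $B_i,B_j$ is the zero block.}
By symmetry, say it is $B_j$, and write $B_i=A\cup\{i\}$. The blocks $B_i$ and $-B_i$ lie in opposite gaps of $B_j$, so $A,i,j$ are consecutive in the zero block $M$. Apply $\sigma_2$ with $B=\{i\}$ and $C=\{j\}$. Each nonzero term on the right splits off an interval of $M$ and its negative, and leaves the rest of $M$ as the zero block.

{\bf Case 3:} {\it $B_j=-B_i$.}
Write $B_i=\{-j\}\cup A\cup\{i\}$. The cyclic order on $M$ is $-j,A,i,j,-A,-i$. Apply $\sigma_3$ with $B=\{i\}$ and $C=\{-j\}$. Each term on the right splits $M$ into two opposite intervals.
\end{proof}

\begin{example}
For $n=3$, the block $\{1,3\}$ crosses the zero block $\{\pm2\}$, and the block $\{-1,2,-3\}$ crosses its negative. The resolutions are
\begin{align*}
[1,3]&=[1,2,3]-[1,2]-[2,3]+[1]+[2]+[3],\\
[-1,2,-3]&=[-3,1,2]+[2,3,-1]-[1,2,3].
\end{align*}
\end{example}

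\section{The hyperoctahedral skein module}\label{Module}

Let $E_m\subseteq E$ be the part of degree $m$ in the $\theta$'s and degree $m$ in the $\xi$'s. We record $B_n$-modules by their Frobenius characteristics in two alphabets, with $\mathbf y$ marking the coordinates on which sign changes act nontrivially.

\begin{theorem}\label{typeB}
The vectors $y_\pi$ make $U=\bigoplus_m E_m$ an integral skein module for $B_n$. Its piece $U_{n-m}=E_m\cong\wedge^mV\otimes\wedge^m\CC^n$ has Frobenius characteristic
\[
\sum_{j=0}^{\min(m,n-m)} (e_jh_{n-m-j})(\mathbf x)\,(e_jh_{m-j})(\mathbf y).
\]
\end{theorem}

\begin{proof}
The case $n=1$ is clear. For $n\geq2$, the group $B_n$ is generated by $c$ and the reflections in Lemma~\ref{swap}. The $\ZZ$-span of the noncrossing vectors is therefore $B_n$-stable. It contains every $y_\pi$, because every flat is conjugate to a noncrossing one.

Next, for $i\neq j$ in $[n]$ we have $\theta_i\xi_i=[i]$ and $2\theta_i\xi_j=[i,j]+[i,-j]-2[i]$. Up to sign, a monomial of $E_m$ is a product of $m$ such factors on disjoint sets of indices. So the $y_\pi$ span $E_m$. Since $\dim E_m=\binom nm^2$, the noncrossing ones form a basis. This proves (S2) and integrality.

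Only Case 1 of Lemma~\ref{swap} is needed to see that the span of the noncrossing partitions of the set $[n]$ is $\symm_n$-stable. Hence it contains the vector of every partition of $[n]$. Now let $\pi\le\tau$ with $\tau$ noncrossing. Then $y_\pi$ is a product with one factor for each pair of nonzero blocks of $\tau$, and one for its zero block. Resolve the former by the type $A$ statement and the latter by the type $B$ statement, using the cyclic order on each block. Noncrossing refinements of the blocks of $\tau$ assemble into noncrossing partitions, which proves (S3).

Finally, $E_m$ is induced from the $B_m\times B_{n-m}$-module $\theta_1\cdots\theta_m\otimes\wedge^m\CC^n$. The group $\symm_m\times\symm_{n-m}$ acts on this as $\bigoplus_j(\mathrm{sign}\otimes\wedge^{m-j}\CC^m)\boxtimes\wedge^j\CC^{n-m}$. The formula follows, since $\wedge^a\CC^b$ has characteristic $e_ah_{b-a}$.
\end{proof}

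\begin{remark}\label{typeA}
By Lemma~\ref{restrict}, the partitions of $[n]$ span an integral skein module for $\symm_n$. Its resolution map is the projection of Kenyon and Wilson \cite[Theorem 1.2]{KW}. Filter it by the number of singleton blocks, and twist by the sign character. In the associated graded module, the terms of $\sigma_1$ which create singletons disappear. What remains are the two-, three-, and four-term relations of \cite{Rh}, with the sign convention of \cite{KR}. So that action is a skein module in the sense of Definition~\ref{def}.
\end{remark}

\section{The groups $H_3$ and $D_4$}\label{Sporadic}

In any rank where all flats are noncrossing, we take $U_k$ to be the permutation module on the flats. This already handles $I_2(m)$. Note also that (S3) is vacuous when $X$ is a line.

\begin{proposition}\label{H3}
The group $H_3$ has an integral skein module.
\end{proposition}

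\begin{proof}
Only rank $2$ needs attention. These flats are the $6$ fivefold, $10$ threefold, and $15$ twofold axes of the icosahedral group, which we identify with the alternating group on $[5]$. The $15$ noncrossing axes form three free orbits of the $5$-cycle $c^2$. Every kind of axis occurs, so there is one orbit of each kind. We let $U_2$ be a direct sum of three $5$-dimensional modules.

Send the fivefold axes to the standard generators of $\ZZ^6/(1,\dots,1)$; any five of these form a basis. Send the axis of $(ij)(kl)$ to $e_m\in\ZZ^5$, where $m$ is the fixed point; an orbit of a $5$-cycle gives the standard basis. Send the axis of $(ijk)$ to a symbol $t_{lm}=t_{ml}$ indexed by the complementary pair, and impose the five independent relations $\sum_{m}t_{lm}=0$ over $\CC$. These imply $t_{13}=t_{45}-t_{12}-t_{23}$ and all its permutations. So the edges of any pentagon form a basis in which all $t_{lm}$ are integral.
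\end{proof}

In type $D_4$, triality permutes three orbits of flats of type $A_1^2$, each of size $6$, and three orbits of type $A_3$, each of size $4$. The other flats of ranks $2$ and $3$ are $16$ flats of type $A_2$ and the $12$ root lines, of type $A_1^3$. Take $c=(1,2,3,-1,-2,-3)(4,-4)$. A flat whose only nonsingleton block is a zero block is noncrossing exactly when that block contains $\pm4$ \cite{AR}. Some Coxeter element is fixed by triality. Hence each of the six orbits above contains three noncrossing flats. By subtraction, $15$ flats of type $A_2$ and three root lines are noncrossing.

\begin{proposition}\label{D4}
The group $D_4$ has an integral skein module.
\end{proposition}

\begin{proof}
We use one direct summand for each orbit. For the orbits of type $A_2$ and $A_3$, take the permutation module modulo the sum of all flats. Exactly one flat in each such orbit is crossing, so (S2) holds. Send a root line to the frame $\{e_i\pm e_j,e_k\pm e_l\}$ containing it, in the permutation module on the three frames. Both the noncrossing root lines and the frames are permuted cyclically by $c^2$, so (S2) holds here too.

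Send the flat with zero block $\{\pm i,\pm j\}$ to the polynomial $\pm(x_i^2-x_j^2)$. The three with $j=4$ form a $\ZZ$-basis of the span. Treat the other two orbits of type $A_1^2$ by triality.

Condition (S3) needs checking only for $Y$ of type $A_3$. By triality we may take $Y$ with zero block $\{\pm i,\pm j,\pm k\}$. The crossing flat below $Y$ has type $A_1^2$, and each of $x_i^2-x_j^2$, $x_j^2-x_k^2$, $x_k^2-x_i^2$ lies in the span of the other two.
\end{proof}

The following constraint will be needed for $D_5$.

\begin{lemma}\label{center}
In any skein module for $D_4$, the element $-1$ acts trivially on $U_3$.
\end{lemma}

\begin{proof}
The element $-1$ acts by a scalar on the span of each of the four orbits of lines. So its $(-1)$-eigenspace has dimension divisible by $3$. The sign changes in $D_4$ and the Klein four-group in $\symm_4$ generate an extraspecial group of order $32$ with center $\pm1$. Hence any module on which $-1$ acts by $-1$ has dimension divisible by $4$.

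If the lemma fails, then $-1$ acts by $-1$ on all of $U_3$. Each orbit of type $A_3$ then spans its full $4$-dimensional monomial module, which is irreducible. Together they span at least $9$ dimensions, so $U_3$ is their direct sum. The element $c^2$, of order $3$, fixes one flat in each orbit. It acts trivially on that vector, because the stabilizer $\symm_4\times\{\pm1\}$ has only real linear characters. So $c^2$ has trace $3$. But $c^2$ permutes the noncrossing lines freely, so its trace is $0$.
\end{proof}

\section{Obstructions in types $D_5$ and $F_4$}\label{Obstructions}

In both types, the relations forced by the parabolic subgroups leave too small a space.

\begin{proposition}\label{D5}
The group $D_5$ has no skein module.
\end{proposition}

\begin{proof}
Suppose that $U$ is one. We show that $\dim U_3<70$. Described as signed partitions, the flats of rank $3$ are of four kinds:
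\begin{itemize}
\item $A_2A_1$, with nonzero blocks of sizes $3$ and $2$;
\item $A_3$, with nonzero blocks of sizes $4$ and $1$;
\item $D_2A_1$, with two indices in the zero block and nonzero blocks of sizes $2$ and $1$;
\item $D_3$, with three indices in the zero block.
\end{itemize}
Let $U'$ be the span of the last three kinds, and $U''$ the span of the last kind. Write $t_i$ for the sign change in coordinate $i$.

Let $Y_i$ be the flat of type $D_4$ on $[5]\setminus\{i\}$. The five spaces $U_3(Y_i)$ have dimension $12$, and their sum is $U'$. Let $N_i$ be the quotient of $U_3(Y_i)$ by its four vectors of kind $D_3$. We have a surjection
\[
N:=N_1\oplus\dots\oplus N_5\longrightarrow U'/U''.
\]

{\bf Claim 1:} {\it $\dim U''+\dim N\le51$.}

The four vectors of kind $D_3$ in $U_3(Y_i)$ span a space of dimension $3$ or $4$. If it is $4$, the bound is $10+5\cdot8$. If it is $3$, the unique relation involves all four vectors. Then $U''$ is spanned by the six flats whose zero block contains $5$, and the bound is $6+5\cdot 9$.

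{\bf Claim 2:} {\it $\dim U_3/U'\le20$.}

Let $Y_0$ be the flat of type $A_4$ with block $[5]$. Below it are five flats of kind $A_3$, all noncrossing, and ten of kind $A_2A_1$. Write $x_{ij}$ for the vector of the one with block $\{i,j\}$. The quotient $M$ of $U_3(Y_0)$ by the five vectors of kind $A_3$ has dimension $10-5=5$. It is a quotient of a module induced from a linear character of $\symm_2\times\symm_3$.

If that character does not extend to $\symm_5$, the induced module has constituents of dimensions $4$ and $6$, which is impossible. After a sign twist, we may thus assume that $\symm_5$ permutes the $x_{ij}$. The permutation module on pairs has constituents of dimensions $1,4,5$. So, as a space of functions $f$ on the edges of $K_5$, the dual $M^*$ is one of
\[
M_1=\Big\{f:\sum_{j}f(ij)=0\text{ for all }i\Big\},\qquad M_2=\{f: f(ij)=g_i+g_j\text{ for some }g\}.
\]

Let $\epsilon=\pm1$ be the scalar by which $t_it_j$ acts on $x_{ij}$. The characters of the group of even sign changes are indexed by the subsets $T\subseteq[5]$ of even size. Every flat of kind $A_2A_1$ is moved below $Y_0$ by an even sign change. So a functional on $U_3/U'$ of weight $T$ is determined by its values $f(ij)$ on the $x_{ij}$. These form an element of $M^*$, and $f(ij)=0$ unless $(-1)^{|T\cap\{i,j\}|}=\epsilon$. The spaces of such $f$ have the following dimensions.
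\[
\begin{array}{c|ccc|c}
(M^*,\epsilon)&|T|=0&|T|=2&|T|=4&\text{sum over all }T\\\hline
(M_1,+1)&5&0&2&15\\
(M_1,-1)&0&2&0&20\\
(M_2,+1)&5&1&1&20\\
(M_2,-1)&0&1&1&15
\end{array}
\]
This proves Claim 2.

So far $\dim U_3\le71$. Now let $Y$ have zero block $\{\pm1,\pm2,\pm3\}$ and block $\{4,5\}$. Eight flats of rank $3$ lie below $Y$: one of kind $D_3$, four of kind $A_2A_1$, and three of kind $D_2A_1$. Exactly one is crossing, and it has kind $D_2A_1$. There is thus a unique relation $\rho$ among them, and it involves all three flats of kind $D_2A_1$. It is fixed by $K=\{1,t_1t_2,t_1t_3,t_2t_3\}$, which lies in the commutator subgroup of $W_Y$.

{\bf Case 1:} {\it $\rho$ involves no flat of kind $A_2A_1$.}
The three flats of kind $D_2A_1$ lie below $Y_1$, $Y_2$, and $Y_3$. Their images in $N_1,N_2,N_3$ are nonzero. Indeed, otherwise the six noncrossing vectors of kinds $D_2A_1$ and $D_3$ in $U_3(Y_i)$ would lie in a space of dimension at most $4$. So $\rho$ gives an element of the kernel of $N\to U'/U''$ with exactly three nonzero components. Its $\symm_5$-translates have other supports, so this kernel has dimension at least $2$. Hence $\dim U_3\le49+20$.

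{\bf Case 2:} {\it $\rho$ involves the flats of kind $A_2A_1$, and $\epsilon=1$.}
The group $K$ permutes these four flats simply transitively, so $\sum_{t\in K}t.x_{45}\in U'$. Every functional of weight $\varnothing$ then has $f(45)=0$. By $\symm_5$-symmetry, all of them vanish. The table gives $\dim U_3\le51+15$.

{\bf Case 3:} {\it $\rho$ involves the flats of kind $A_2A_1$, and $\epsilon=-1$.}
The element $t_4t_5$ stabilizes all eight flats and negates $x_{45}$. It therefore negates $\rho$, and every vector occurring in $\rho$. Let $X\le Y$ have zero block $\{\pm1,\pm2\}$ and block $\{4,5\}$. Since $t_1t_2$ fixes $\rho$ and stabilizes $X$, it fixes $y_X$. So $t_1t_2t_4t_5$ negates $y_X\in U_3(Y_3)$, contradicting Lemma~\ref{center}.
\end{proof}

\begin{proposition}\label{F4}
The group $F_4$ has no skein module.
\end{proposition}

\begin{proof}
Suppose that $U$ is one, so that $\dim U_2=55$. In rank $2$ there are $18$ flats of type $B_2$, $16$ each of the types $A_2$ and $\tilde A_2$, and $72$ {\em mixed} flats of type $A_1\tilde A_1$. The twelve short root lines are the flats of type $B_3$. Below each of them are three flats of type $B_2$, four of type $A_2$, and six mixed flats; three of each type are noncrossing. A flat of type $A_2$ lies below three flats of type $B_3$, and a mixed flat lies below exactly one. The same holds for the twelve long root lines, with $C_3$ and $\tilde A_2$ in place of $B_3$ and $A_2$. Two flats of rank $3$ have at most one flat of rank $2$ below both.

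Let $Y$ have type $B_3$. Modulo its three vectors of type $B_2$, the four vectors of type $A_2$ in $U_2(Y)$ span a space of dimension $a\in\{3,4\}$. The quotient $Q_Y$ of $U_2(Y)$ by all seven vectors has dimension $6-a$. Define $\tilde a$ in the same way from $C_3$. Let $Q$ be the quotient of $U_2$ by the vectors of all flats that are not mixed.

{\bf Claim 1:} {\it If $a=3$, the vectors of type $A_2$ span at most $8$ dimensions modulo those of type $B_2$. The same holds for $\tilde a$ and $\tilde A_2$.}

Each flat of type $B_3$ gives a relation of length one in the $16$-dimensional monomial module, with four coefficients of modulus $\frac12$. Each of these twelve relations overlaps eight others, in one flat apiece. Their Gram matrix $\Gamma$ has $\tr\Gamma=12$ and $\tr\Gamma^2=12(1+\frac8{16})=18$. By Cauchy--Schwarz, its rank is at least $12^2/18=8$.

{\bf Claim 2:} {\it $\dim Q\le2(6-a)(6-\tilde a)$.}

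Work in the $72$-dimensional monomial module. Let $\Pi$ be the orthogonal projection onto the vectors perpendicular to all the relations that hold in the $Q_Y$. Define $\tilde\Pi$ similarly from $C_3$. Then $\dim Q\le\dim(\operatorname{im}\Pi\cap\operatorname{im}\tilde\Pi)\le\tr(\Pi\tilde\Pi)$. Each projection is block diagonal, with twelve blocks of size $6$. A block of $\Pi$ shares at most one index with a block of $\tilde\Pi$, so only diagonal entries contribute to the trace. By transitivity, these entries equal $(6-a)/6$ and $(6-\tilde a)/6$. This proves Claim 2.

If $a=\tilde a=3$, we get $\dim U_2\le18+8+8+18=52$. If $\{a,\tilde a\}=\{3,4\}$, we get $\dim U_2\le18+8+16+12=54$. So $a=\tilde a=4$, and $\dim Q\ge55-18-32=5$.

An element of order $3$ in $W_Y$ has trace $0$ on $U_2(Y)$. Its traces on the spans of types $B_2$ and $A_2$ are $0$ and $1$, so its trace on $Q_Y$ is $-1$. Thus $Q_Y$ is a $2$-dimensional irreducible module of $B_3$, and sign changes act on it by scalars. Denote a mixed flat by its roots. For $\{i,j,k\}=\{1,2,3\}$, the flats $\{e_i+e_j,e_k\}$ and $\{e_i-e_j,e_k\}$ give the same line in $Q_Y$. The three lines so obtained are permuted cyclically, so any two of them span the third. The same holds for $C_3$.

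It follows that the line in $Q$ of a mixed flat $\{\alpha,\beta\}$ depends only on the quadruple of root lines $\{\alpha,\beta,\alpha',\beta'\}$, where $\alpha',\beta'$ are perpendicular to $\alpha,\beta$. The root lines of each length fall into three orthogonal frames. Arrange the $18$ quadruples in a $3\times3$ array, with rows indexed by short frames and columns by long frames.

The row of the frame $\{e_1,\dots,e_4\}$ consists of the quadruples $\{e_i\pm e_j,e_k,e_l\}$, which we identify with the edges $ij$ of $K_4$. Its cells are the pairs of opposite edges, and any two edges of a triangle span the third. Hence a row is spanned by one full cell together with any further entry. The same is true of columns. Now take both entries of cell $(1,1)$, and one entry from each of $(1,2)$, $(2,1)$, and $(2,2)$. These span row $1$ and column $1$, then row $2$, and then the other columns. Hence $\dim Q=5$.

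The module $Q$ is generated by the image of $Q_Y$, so it has no $1$-dimensional constituent. The other irreducible degrees of $F_4$ are $2,4,6,8,9,12,16$ \cite{GP}, and $5$ is not a sum of these.
\end{proof}

\section{The obstruction in type $H_4$}\label{H4}

Here we do not bound the whole of $U_2$. We bound a single isotypic component for an icosahedral subgroup.

Let $G$ be the alternating group on $[5]$, with irreducible modules $\ir1,\ir3,\ir3',\ir4,\ir5$. Realize $\ir4$ as $F=\{x\in\CC^5:\sum x_m=0\}$, and let $\bar e_m\in F$ be the projection of $e_m$. Any four of the $\bar e_m$ are independent. Put $F_m=\{x\in F:x_m=0\}$. For an involution $g=(ij)(kl)$, let $f_g=\pm(e_i+e_j-e_k-e_l)$, and let $\pr_g$ be the orthogonal projection onto $\CC f_g$. The three $f_g$ with $g(m)=m$ form an orthogonal basis of $F_m$. We extend endomorphisms of $F_m$ to $F$ by letting them kill $\bar e_m$.

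\begin{lemma}\label{tensor}
Consider tuples $\varphi=(\varphi_1,\dots,\varphi_5)$ with $\varphi_m\in\End(F_m)$ which satisfy
\begin{equation}\label{sym}
\sum_m\varphi_m(x_mz-z_mx)=0\qquad\text{for all }x,z\in F.
\end{equation}
\begin{enumerate}
\item If each $\varphi_m$ is diagonal in the basis $\{f_g\}$ and has trace zero, then $\varphi=0$.
\item The solutions in which each $\varphi_m$ has zero diagonal in this basis form a space of dimension at most $10$. Such a solution vanishes if $\sum_m\varphi_m=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_{mnp}$ and $P_{np}$ be the $p$th coordinates of $\varphi_m(\bar e_n)$ and of $\frac15\sum_m\varphi_m(\bar e_n)$. The matrices $P$ and $(a_{mnp})_{n,p}$ have zero row and column sums, and $a_{mmp}=a_{mnm}=0$. Put $x=\bar e_m$ and $z=\bar e_n$ in \eqref{sym}, and then specialize to $p=n$. This gives
\begin{equation}\label{aP}
a_{mnp}-a_{nmp}=P_{np}-P_{mp},\qquad a_{mnn}=P_{nn}-P_{mn}.
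\end{equation}

(1) The map $\varphi_m$ commutes with the Klein four-group fixing $m$. So $a_{mnp}$ depends only on $m$ and the element of that group taking $n$ to $p$. In particular $a_{mnn}=\frac14\tr\varphi_m=0$. By \eqref{aP} the columns of $P$ are constant, so $P=0$. On distinct indices, $a_{mnp}$ is therefore totally symmetric. It also satisfies $a_{mnp}=a_{mqr}$ whenever $\{m,n,p,q,r\}=[5]$. The Petersen graph is connected, so $a_{mnp}$ is constant on distinct indices. The row sums force this constant to be $0$.

(2) For distinct $m,n,p$, the vector $\bar e_n+\bar e_p$ projects to a multiple of some $f_g$ in $F_m$. The hypothesis therefore reads $a_{mnp}+a_{mpn}=-a_{mnn}-a_{mpp}$.

Suppose that $P$ is symmetric with zero diagonal, so that $a_{mnn}=-P_{mn}$. On distinct indices, $a_{mnp}-2P_{mn}+P_{mp}$ is then symmetric in $m,n$ and antisymmetric in $n,p$. Hence it vanishes. Summing over $p$ gives $0=\sum_pa_{mnp}=6P_{mn}$, so $P=0$ and $\varphi=0$.

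Thus $\varphi\mapsto P$ embeds the solution space $G$-equivariantly in $\End F=\ir1+\ir3+\ir3'+\ir4+\ir5$. The image misses $\ir5$, which consists of the symmetric matrices with zero diagonal. It misses $\ir1$, because \eqref{aP} gives $\tr P=\tr\varphi_m=0$.
\end{proof}

We use the quaternionic model of $H_4$ \cite{CS}. The roots form the binary icosahedral group $\hat G$, and the rotations in $W$ are the maps $x\mapsto axb^{-1}$ with $a,b\in\hat G$. Modulo $\pm1$ they form $G\times G$, and conjugation by a reflection exchanges the factors.

The real line $Y$ is a flat of type $H_3$, and the rotations in $W_Y$ form the diagonal copy of $G$. The flats of rank $2$ below $Y$ are the planes $X_u=\mathrm{span}(1,u)$, where $u$ is a fivefold, threefold, or twofold axis of $G$. Every flat of rank $2$ is a $(1\times G)$-translate of one of these. The stabilizer of $X_u$ in $G\times G$ consists of the pairs which both fix $u$ or both reverse $u$.

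We quote two counts. First, the numbers of noncrossing flats of the fivefold, threefold, and twofold kinds are $33$, $50$, and $75$ \cite{Kr}. Second, an element of order $d$ in $\langle c\rangle$ fixes exactly $\prod_{d\mid d_i}(30+d_i)/d_i$ noncrossing flats, where the $d_i$ are the degrees $2,12,20,30$ \cite{BR}.

\begin{proposition}\label{H4prop}
The group $H_4$ has no skein module.
\end{proposition}

\begin{proof}
Suppose that $U$ is one. Let $X=X_u$ be twofold, let $g\in G$ be the involution about $u$, and let $\alpha,\beta$ be the roots of $W_X$.

{\bf Claim 1:} {\it The element $-1$ acts trivially on $U_2$.}

Right multiplication by $u$ turns both $X$ and $X^\perp$ through a right angle. It exchanges $s_\alpha$ with $s_\beta$, and likewise the reflections in the two root lines of $X$. The product of these four reflections is $-1$, so $\chi_X(s_\alpha s_\beta)=\chi_X(-1)=1$. The $(-1)$-eigenspace in $U_2$ thus has dimension $0$, $33$, $50$, or $83$. It is a sum of tensor products of two faithful irreducible $\hat G$-modules. These have even degrees, so the dimension is divisible by $4$. This proves Claim 1.

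Hence $G\times G$ acts on $U_2$. An element of odd order that stabilizes a flat of rank $2$ is conjugate to its inverse in the stabilizer, so it fixes the corresponding vector.

{\bf Claim 2:} {\it The space $L=\Hom_{1\times G}(U_2,F)$ has dimension $11$.}

The exponents $1,11,19,29$ show that $c$ maps to a pair of elements of orders $5$ and $3$. So the elements of orders $5$ and $3$ in $1\times G$ are conjugate, modulo $\pm1$, to powers of $c$ of those orders. Such powers fix $5$ and $7$ noncrossing flats, and they stabilize no line or hyperplane. Discarding the bottom and top flats, we find that their traces on $U_2$ are $3$ and $5$. The character of $F$ takes the values $4,0,1,-1$ on elements of orders $1,2,3,5$. Therefore
\[
\dim L=\tfrac1{60}(4\cdot158+20\cdot5-24\cdot3)=11.
\]

Let $R=U_2(Y)$. This is a $15$-dimensional module for the diagonal $G$, on which elements of order $5$ have trace $0$. The three orbits of flats below $Y$ have the following monomial modules.
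\[
\begin{array}{c|cc}
&\text{untwisted}&\text{twisted}\\\hline
\text{fivefold}&\ir1+\ir5&\ir3+\ir3'\\
\text{threefold}&\ir1+\ir4+\ir5&\ir3+\ir3'+\ir4\\
\text{twofold}&\ir1+\ir4+\ir5+\ir5&\ir3+\ir3'+\ir4+\ir5
\end{array}
\]

{\bf Claim 3:} {\it The six fivefold vectors in $R$ are independent.}

Five of them are independent, so otherwise we are in the untwisted case and their sum is zero. The $72$ fivefold vectors in $U_2$ then span a quotient of the permutation module of $G\times G$. That module is the space of matrices, indexed by the $12$ vertices of the icosahedron, which commute with the antipodal map. The relation is the identity matrix. It generates the image of $\CC G$ in $\End(\ir1+\ir3+\ir3'+\ir5)$, which has dimension $44$. So the fivefold vectors span at most $28<33$ dimensions, a contradiction.

Let $\bar R$ be the quotient of $R$ by these six vectors. It has dimension $9$, and all elements of order $5$ have trace $-1$ on it. Hence
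\[
\bar R\cong\ir4+\ir5\qquad\text{or}\qquad\bar R\cong\ir1+\ir4+\ir4.
\]

{\bf Claim 4:} {\it Let $\eta=\chi_X(1,g)$. The twofold module is untwisted if $\eta=1$, and twisted if $\eta=-1$.}

The flat $X$ lies below a flat of type $A_3$, and occurs in the unique relation there. The double transposition $w\in\symm_4$ exchanging $s_\alpha$ and $s_\beta$ fixes this relation, so $\chi_X(w)=1$. Since $w$ acts on $X^\perp$ as a reflection, its image is a pair $(r,r')$ of elements reversing $u$. The element $(r,r)$ preserves the lines of $\alpha$ and $\beta$, so $r'=rg$. Thus $\chi_X(r,r)=\eta$, while $\chi_X(g,g)=\chi_X(s_\alpha s_\beta)=1$. This proves Claim 4.

Restriction to $R$ embeds $L$ as a $G$-submodule of $\Hom(R,F)$. If $h\in G$ is a rotation about an axis $v$, then $(1,h)$ stabilizes $X_v$. This constrains each $\varphi\in L$ as follows.
\begin{itemize}
\item The fivefold vectors are killed, since a $5$-cycle has no fixed vector in $F$. So $L\subseteq\Hom(\bar R,F)$.
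\item Let $t_{lm}=\pm t_{ml}$ be the vector of the axis of $(ijk)$, where $\{l,m\}$ is the complementary pair and the sign records the twist. Then $\varphi(t_{lm})=a_{lm}\bar e_l\pm a_{ml}\bar e_m$ for some scalars $a_{lm}$.
\item Let $q_g$ be the vector of the axis of an involution $g$ fixing $m$. If $\eta=1$, then $\varphi(q_g)\in\mathrm{span}(f_g,\bar e_m)$. If $\eta=-1$, then $\varphi(q_g)$ lies in $F_m$ and is perpendicular to $f_g$.
\end{itemize}
For a quotient $M$ of the threefold or twofold monomial module, call a linear map $M\to F$ {\em admissible} if it obeys the corresponding constraint.

When $\eta=-1$, we identify the twofold module with $\bigoplus_mF_m$ by $q_g\mapsto f_g$. Admissible maps on it are the tuples $(\varphi_m)$ with zero diagonals. The submodule $\ir3+\ir3'\cong\wedge^2F$ of $\bigoplus_m F_m$ is spanned by the tuples $(x_mz-z_mx)_m$. So an admissible map kills $\ir3+\ir3'$ exactly when \eqref{sym} holds. It kills $\ir4$ exactly when $\sum_m\varphi_m=0$.

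{\bf Claim 5:} {\it If $M$ is $\ir4$, $\ir1+\ir4$, or $\ir5$, the admissible maps on $M$ form a space of dimension at most $5$.}

Consider first the threefold module. If $M$ is $\ir4$ or $\ir1+\ir4$, then $t_{lm}=z_l\pm z_m$ for some vectors $z_l$. According to the sign, $t_{12}+t_{34}=t_{13}+t_{24}$ or $t_{12}+t_{23}+t_{31}=0$, and similarly for other indices. Either relation makes $a_{lm}$ independent of $m$. If $M=\ir5$, then $\sum_mt_{lm}=0$ for each $l$, which makes $a_{ml}$ independent of $m$.

Next take the twofold module with $\eta=1$. If $M$ is $\ir4$ or $\ir1+\ir4$, then $q_g$ depends only on the fixed point $m$, and so $\varphi(q_g)\in\CC\bar e_m$. If $M=\ir5$, the three $q_g$ with a given $m$ sum to zero. Then $\varphi(q_g)=b_g\bar e_m$, where the three $b_g$ also sum to zero. All such maps form a module $\ir5+\ir5$, and their common kernel in the monomial module is $\ir1+\ir4$. Those that factor through $M$ therefore form a proper submodule.

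Finally let $\eta=-1$. If $M=\ir5$, then $\varphi=0$ by Lemma~\ref{tensor}(2). If $M=\ir4$, the $\varphi_m$ are the restrictions of a single endomorphism of $F$ preserving every $F_m$. It is a scalar, and hence zero. This proves Claim 5.

Let $M\subseteq\bar R$ be the span of the threefold vectors, or that of the twofold vectors. It is nonzero, since five noncrossing vectors of that kind and five fivefold ones span $10>6$ dimensions. The quotient $\bar R/M$ is spanned by the other kind. If $M\ne\bar R$, the table shows that Claim 5 applies to both $M$ and $\bar R/M$. This gives $\dim L\le10$, contrary to Claim 2. So each kind spans $\bar R$. No module in the table contains $\ir4$ twice, so $\bar R=\ir4+\ir5$ and the threefold module is untwisted.

If $\eta=-1$, every element of $L$ kills $\ir3+\ir3'$ in the twofold module. Lemma~\ref{tensor}(2) gives $\dim L\le10$ again. Hence $\eta=1$.

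The admissible maps on the whole threefold module form the permutation module of $G$ on the cosets of $\ZZ_3$, which is $\ir1+\ir3+\ir3'+\ir4+\ir4+\ir5$. Elements of $L$ also kill $\sum t_{lm}$, which removes one copy of $\ir4$. An $11$-dimensional submodule of $\ir1+\ir3+\ir3'+\ir4+\ir5$ contains $\ir3+\ir3'$, so $L$ does.

The admissible maps on the whole twofold module are the sum of two submodules. The maps $q_g\mapsto b_g\bar e_m$ form $\ir1+\ir4+\ir5+\ir5$, and the maps $q_g\mapsto\pr_g(v_m)$ with $v_m\in F_m$ form a copy of $\bigoplus_mF_m$. So $L$ contains all the maps
\[
q_g\longmapsto\pr_g(x_mz-z_mx),\qquad x,z\in F.
\]
The kernel of the map from the twofold module to $\bar R$ contains a copy of $\ir5$. So it contains a nonzero vector $\sum_gr_gq_g$ with $\sum_{g(m)=m}r_g=0$ for each $m$. The traceless diagonal maps $\varphi_m=\sum_{g(m)=m}r_g\pr_g$ then satisfy \eqref{sym}. This contradicts Lemma~\ref{tensor}(1).
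\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (3) and (4) are equivalent by the classification of finite Coxeter groups. Theorem~\ref{typeB}, Section~\ref{Sporadic}, and Lemma~\ref{restrict} show that (3) implies (2). Clearly (2) implies (1). Lemma~\ref{restrict} and Propositions~\ref{D5}, \ref{F4}, and \ref{H4prop} show that (1) implies (4).
\end{proof}

\section{Applications to cyclic sieving}\label{Applications}

Up to a power of $q$, the following result is known \cite{RS}. Theorem~\ref{typeB} turns it into a trace computation, as \cite{Rh} did for its type $A$ counterpart.

\begin{corollary}
Let $\mathcal X$ be the set of type $B_n$ noncrossing partitions with $m$ pairs of nonzero blocks, and let $\ZZ_{2n}$ act on it by rotation. Then $\big(\mathcal X,\ZZ_{2n},{n\brack m}_{q^2}^{2}\big)$ exhibits the cyclic sieving phenomenon.
\end{corollary}

\begin{proof}
Let $g=c^d$ have order $e$, and put $q=\exp(\pi id/n)$. The eigenvalues of $g$ are $q,q^3,\dots,q^{2n-1}$ on the $\theta$'s, and $1,q^2,\dots,q^{2n-2}$ on the $\xi$'s. So its trace on $E_m$ is $q^{2m^2-m}{n\brack m}_{q^2}^2$. If $g$ has no fixed point in $\mathcal X$, this trace is zero and we are done.

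Suppose that $g$ fixes $\pi\in\mathcal X$. No nontrivial rotation fixes a nonzero block of $\pi$, so $\langle g\rangle$ has $2m/e$ free orbits on these blocks. In particular $q^{2m}=1$. Each orbit that is closed under negation contributes a factor $-1$ to the action of $g$ on $y_\pi$. All orbits are of this kind if $e$ is even, and none is if $e$ is odd. In both cases $g.y_\pi=q^my_\pi$. The trace is therefore also $q^m|\mathcal X^g|$, and comparing the two values finishes the proof.
\end{proof}

\section{Closing Remarks}\label{Closing}

Our obstructions all come from relations inside proper parabolic subgroups. They say nothing about resolutions which are not local, or which change rank.

\begin{problem}\label{open}
Do the groups excluded by Theorem~\ref{main} have modules satisfying only {\rm (S1)} and {\rm (S2)}?
\end{problem}

Apart from $D_4$, the irreducible groups in Theorem~\ref{main} are exactly those whose exponents form an arithmetic progression. Our proofs are case by case.

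\begin{problem}
Explain this coincidence uniformly, and extend Theorem~\ref{main} to well-generated complex reflection groups.
\end{problem}

Finally, the flamingo direction of \cite{FPPS,Kim} has a limit of its own at $r=4$. Let $c\in\symm_9$ be the long cycle. It fixes no $4$-subset of $[9]$ under $c^3$, while $c^3$ fixes three $3$-subsets. Since $c^3$ is even, $\chi^{(2,2,2,2,1)}(c^3)=\chi^{(5,4)}(c^3)=0-3$. A real monomial matrix of order $3$ has nonnegative trace. So the flamingo module $S^{(2^4,1)}$ has no basis which $c$ permutes up to sign.

\end{document}
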